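\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\weight}{\mathsf{weight}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof That Liquid Democracy Tracks the Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berinsky et al.\ showed that three models of random transitive delegation (upward,
confidence-based, and general continuous) satisfy probabilistic do no harm and
probabilistic positive gain. Their proofs bound the largest voting weight, using a
different random graph process for each model. We give one short, self-contained proof
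of all three theorems, which needs no such bound. We follow the ballots of two voters
along their delegation paths. Fatou's lemma shows that the two paths behave in the limit
like independent copies of a Markov chain on competencies, and Chebyshev's association
inequality shows that this chain stops, on average, above the mean competence. The proof
also identifies the limiting share of correct votes and applies to a larger class of
models.

\medskip
\noindent\emph{Key words:} liquid democracy, random graphs, law of large numbers,
social choice theory
\end{abstract}

\section{Introduction}

In \emph{liquid democracy}, a voter may cast her ballot or hand it to someone else, who
may hand it on in turn. The hope is that ballots end up with well-informed people. The
danger is that they end up with very few people, whose individual mistakes then decide
the election.

\citet{kahng} studied this tradeoff for a binary question with a correct answer. They
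asked that delegation sometimes beat direct majority voting (\emph{positive gain}) and
never be appreciably worse in a large electorate (\emph{do no harm}). They proved that no
local delegation mechanism achieves both in the worst case.

\citet{berinsky} showed that the picture changes when competencies and delegations are
random. Their main results (their Theorems 1--3) establish probabilistic versions of both
properties, with respect to the class of continuous competence distributions, in three
models. Each model receives its own proof. Upward delegation is analyzed through an
infinite P\'olya urn and a convergence rate for two-color urns. Confidence-based
delegation is compared with a subcritical branching process. General continuous
delegation, the hardest case, requires a discretized multi-type Poisson branching
process, the Perron--Frobenius theorem, a count of the votes lost to cycles, and a
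six-stage sampling argument. In this paper we replace all three proofs by one elementary
argument.

\subsection{Our Contributions and Techniques}

We prove the three theorems with their original hypotheses and conclusions
(Theorem~\ref{thm:three}). Apart from the law of large numbers and the inequalities of
Markov and Fatou, we use only a one-line correlation inequality, which we prove.

\paragraph{Following ballots forward.}
The earlier proofs ask how many ballots a voter receives, which leads to a random tree.
We ask where a ballot goes, which leads to a path. The probability of a given path is an
explicit product. Fatou's lemma therefore gives an asymptotic lower bound on the
probability of each of the four possible outcomes for two ballots. These lower bounds add
up to one, so they are exact. The result is a law of large numbers for the weighted vote
(Lemma~\ref{lem:core}). Cycles, collisions between paths, and heavy voters never have to
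be estimated, because no probability is left over for them.

\paragraph{Monotone delegation.}
The three models share two features: competent voters are at least as likely to keep a
ballot, and at least as likely to receive one. Together with a strictness condition, this
is all we need (Theorem~\ref{thm:monotone}). In particular, the delegation weights need
not be continuous or bounded away from zero, and the decision to delegate and the choice
of delegate may both depend on competence.

\subsection{Related Work}

The closest work is that of \citet{berinsky} and its conference version
\citep{halpern}. The framework and the three theorems are theirs, and we know of no other
proof of these theorems. We keep three ideas from their argument: comparing the liquid
and direct vote counts, obtaining the improvement in competence from a correlation
inequality, and witnessing positive gain with a uniform distribution of mean just below
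$1/2$. Later work on the accuracy of liquid democracy treats other settings, such as
restricted networks \citep{chatterjee} and correlated votes \citep{gilbert}.

Our tools are standard in probability. Describing a large graph by what a typical vertex
sees is the method of local weak convergence \citep{benjamini,aldous}; see
\citet{bollobas} for path counting in random graphs defined by a kernel. Deriving a law
of large numbers from the asymptotic independence of two individuals is familiar from
propagation of chaos \citep{sznitman}. Upgrading Fatou's inequality to an equality by
comparing total masses is the idea behind the lemma of \citet{scheffe}. Our contribution
is to see that these ideas suffice here. No result from the papers cited in this section
is used in the proofs.

\section{Model}

We work in the framework of \citet{berinsky}. Voters $1,\dots,n$ choose between a correct
alternative, $1$, and an incorrect one, $0$. Voter $i$ has \emph{competence}
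$p_i\in[0,1]$, and we write $\vec p_n=(p_1,\dots,p_n)$.

\paragraph{Delegation graphs.}
In a delegation graph $G_n$, each voter either votes directly or has one outgoing edge,
pointing to her delegate. Following edges from $i$ traces her \emph{delegation path},
which ends at a direct voter or runs into a cycle. We let $\weight_j(G_n)$ be the number
of voters, $j$ included, whose paths end at $j$.

\paragraph{Instances and gain.}
Given an instance $(\vec p_n,G_n)$, the votes $V_i\sim\mathrm{Bern}(p_i)$ are drawn
independently; we denote their law by $\P_{\vec p_n}$. Set $Y_i=V_j$ if the path from $i$
ends at $j$, and $Y_i=0$ if it runs into a cycle. The numbers of correct votes under
direct and liquid democracy are
\[
X^D_n=\sum_{i=1}^n V_i
\qquad\text{and}\qquad
X^F_n=\sum_{j=1}^n\weight_j(G_n)\,V_j=\sum_{i=1}^n Y_i ,
\]
and the \emph{gain} of the instance is
$\gain(\vec p_n,G_n)=\P_{\vec p_n}[X^F_n>n/2]-\P_{\vec p_n}[X^D_n>n/2]$.

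\paragraph{Random instances.}
The competencies are i.i.d.\ from a distribution $\D$ on $[0,1]$ with mean $\mu(\D)$. A
\emph{model} $M=(q,\varphi)$ consists of Borel functions $q:[0,1]\to[0,1]$ and
$\varphi:[0,1]^2\to[0,\infty)$. Given the competencies, the voters act independently.
Voter $i$ delegates to $j\ne i$ with probability
\begin{equation}\label{eq:edge}
q(p_i)\,\frac{\varphi(p_i,p_j)}{\sum_{r\le n,\ r\ne i}\varphi(p_i,p_r)},
\end{equation}
and otherwise votes directly. If the denominator is zero, she votes directly. We write
$\P$ for the joint law of the competencies, the graph, and the votes. This law is
invariant under relabeling the voters.

\begin{definition}[Probabilistic do no harm]
$M$ has this property with respect to a class $\mathfrak D$ of distributions if
$\P[\gain(\vec p_n,G_n)\ge-\varepsilon]\to1$ as $n\to\infty$, for every
$\D\in\mathfrak D$ and every $\varepsilon>0$.
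\end{definition}

\begin{definition}[Probabilistic positive gain]
$M$ has this property with respect to $\mathfrak D$ if, for some $\D\in\mathfrak D$, we
have $\P[\gain(\vec p_n,G_n)\ge1-\varepsilon]\to1$ for every $\varepsilon>0$.
\end{definition}

We let $\mathfrak D^C$ be the class of continuous (that is, atomless) distributions on
$[0,1]$.

\subsection{Core Lemma}

We first describe the journey of one ballot through an infinite population. Let
\[
Z(x)=\int\varphi(x,y)\,\D(dy),\qquad \kappa(x,y)=\frac{\varphi(x,y)}{Z(x)},
\]
and suppose that $0<Z(x)<\infty$ for $\D$-almost every $x$. The \emph{competence chain}
starts at $\xi_0\sim\D$. At state $\xi_t=x$, it stops with probability $1-q(x)$;
otherwise it moves to a state $\xi_{t+1}$ with law $\kappa(x,y)\,\D(dy)$. Each step has a
density with respect to $\D$, so the chain almost surely avoids any given $\D$-null set
and is well defined. Let $\tau$ be the time at which it stops. We call $(M,\D)$
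\emph{regular} if the condition on $Z$ holds and $\tau<\infty$ almost surely. In that
case we set
\[
m(\D)=\E[\xi_\tau].
\]

\begin{lemma}\label{lem:core}
Let $(M,\D)$ be regular, write $m=m(\D)$ and $\mu=\mu(\D)$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] $X^F_n/n\to m$ in probability.
\item[(b)] If $\mu<m$, then $\P[\gain(\vec p_n,G_n)\ge-\varepsilon]\to1$.
\item[(c)] If $\mu<1/2<m$, then $\P[\gain(\vec p_n,G_n)\ge1-\varepsilon]\to1$.
\end{enumerate}
\end{lemma}

Informally, a large liquid democracy performs like a direct democracy whose mean
competence is $m$ instead of $\mu$.

\begin{proof}
(a) When the chain stops, let it cast a vote $W\sim\mathrm{Bern}(\xi_\tau)$, so that
$\P[W=1]=m$. Put $v_1(x)=x$ and $v_0(x)=1-x$. By the definition of the chain,
$\P[\tau=k,\,W=a]$ is the integral, with respect to $\D^{k+1}$, of
\[
f_{k,a}(x_0,\dots,x_k)
=\Bigl(\prod_{t=0}^{k-1}q(x_t)\,\kappa(x_t,x_{t+1})\Bigr)\,(1-q(x_k))\,v_a(x_k).
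\]

Use a single infinite i.i.d.\ sequence $\vec p=(p_1,p_2,\dots)$ of competencies for all
$n$. For fixed $i$, the strong law of large numbers, applied conditionally on $p_i$,
shows that the denominator in \eqref{eq:edge} divided by $n$ tends to $Z(p_i)>0$ almost
surely. Hence, for fixed $i\ne j$, almost surely
\begin{equation}\label{eq:limits}
\begin{aligned}
n\,\P[i\text{ delegates to }j\mid\vec p\,]&\to q(p_i)\,\kappa(p_i,p_j),\\
\P[i\text{ votes directly and }V_i=a\mid\vec p\,]&\to(1-q(p_i))\,v_a(p_i).
\end{aligned}
\end{equation}

Fix $a,b\in\{0,1\}$ and $k,\ell\ge0$. Let $A_n(k,\ell)$ be the event that the paths from
voters $1$ and $2$ share no voter, have $k$ and $\ell$ edges, and end at direct voters
who vote $a$ and $b$, respectively. The other voters on the two paths can be listed in
$N_n=(n-2)!/(n-2-k-\ell)!\sim n^{k+\ell}$ ways. These choices split $A_n(k,\ell)$ into
$N_n$ equally likely events. Let $B_n$ be one of them, with paths $(i_0,\dots,i_k)$ and
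$(j_0,\dots,j_\ell)$ that do not depend on $n$. Distinct voters act independently given
$\vec p$, and $B_n$ prescribes $k+\ell$ delegations and two direct votes. So
\eqref{eq:limits} gives
\[
N_n\,\P[B_n\mid\vec p\,]\to
f_{k,a}(p_{i_0},\dots,p_{i_k})\;f_{\ell,b}(p_{j_0},\dots,p_{j_\ell})
\qquad\text{almost surely.}
\]
The left side has expectation $\P[A_n(k,\ell)]$. The two factors on the right are
independent, as they involve different voters. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\P[A_n(k,\ell)]\ge\P[\tau=k,\,W=a]\;\P[\tau=\ell,\,W=b].
\end{equation}
The events $A_n(k,\ell)$ for different pairs $(k,\ell)$ are disjoint, and each implies
$Y_1=a$ and $Y_2=b$. Summing \eqref{eq:fatou} over $k,\ell\le K$ and letting
$K\to\infty$, we get, since $\tau<\infty$ almost surely,
\[
\liminf_{n\to\infty}\P[Y_1=a,\,Y_2=b]\ge\P[W=a]\;\P[W=b].
\]
The four probabilities on the left sum to one for every $n$, and so do the four products
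on the right. Therefore each probability \emph{converges} to the corresponding product.
In other words, $(Y_1,Y_2)$ converges in law to a pair of independent
$\mathrm{Bern}(m)$ variables. By the symmetry among voters,
\[
\E\bigl[(X^F_n/n-m)^2\bigr]
=\frac1n\,\E[(Y_1-m)^2]+\frac{n-1}{n}\,\E[(Y_1-m)(Y_2-m)]\to0,
\]
which proves (a).

(b) Under $\P$, the votes $V_i$ are i.i.d.\ $\mathrm{Bern}(\mu)$, so $X^D_n/n\to\mu$ in
probability. Every instance satisfies
$-\gain(\vec p_n,G_n)\le\P_{\vec p_n}[X^F_n<X^D_n]$. The right side is nonnegative, and
its expectation $\P[X^F_n<X^D_n]$ tends to zero by (a). Markov's inequality gives (b).

(c) Similarly,
$1-\gain(\vec p_n,G_n)=\P_{\vec p_n}[X^F_n\le n/2]+\P_{\vec p_n}[X^D_n>n/2]$ is
nonnegative and its expectation tends to zero, so Markov's inequality gives (c).
\end{proof}

\section{Monotone Delegation Model}

We next consider models in which ballots tend to come to rest with competent voters. Let
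\[
h_x(y)=(1-q(y))\,\varphi(x,y).
\]
This is the weight that a voter of competence $x$ places on a voter of competence $y$,
multiplied by the chance that the latter keeps the ballot. We call $M=(q,\varphi)$
\emph{monotone} if
\begin{enumerate}
\item[(M1)] $q$ is nonincreasing and positive on $[0,1)$, and $\varphi$ is nondecreasing
in its second coordinate;
\item[(M2)] $h_x(y)<h_x(z)$ whenever $0\le y<x<z\le1$.
\end{enumerate}

\begin{theorem}[Monotone Delegation Model]\label{thm:monotone}
Every monotone model satisfies probabilistic do no harm and probabilistic positive gain
with respect to $\mathfrak D^C$.
\end{theorem}

By Lemma~\ref{lem:core}, it remains only to study the competence chain. For bounded
nondecreasing functions $f,g$ on $[0,1]$ and independent $U,U'\sim\D$, we have
Chebyshev's association inequality
\begin{equation}\label{eq:cheb}
\Cov_\D(f,g)=\tfrac12\,\E\bigl[(f(U)-f(U'))\,(g(U)-g(U'))\bigr]\ge0,
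\end{equation}
because the two differences never have opposite signs.

\begin{lemma}\label{lem:chain}
If $M$ is monotone and $\D\in\mathfrak D^C$, then $(M,\D)$ is regular and
$m(\D)>\mu(\D)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\D)$. Since $\D$ has no atoms, $\D$-almost every $x$ has positive mass
both strictly below and strictly above it. We consider only such $x$.

For $z>x$, condition (M2) gives $h_x(z)>h_x(0)\ge0$, so $\varphi(x,z)>0$ and $q(z)<1$.
Hence $0<Z(x)\le\varphi(x,1)<\infty$, and the constant $c=\int(1-q)\,d\D$ is positive.
When the chain moves from $x$, it stops at the next state with probability
\[
\int(1-q(y))\,\kappa(x,y)\,\D(dy)\ge c,
\]
by \eqref{eq:cheb} with $f=1-q$ and $g=\kappa(x,\cdot)$. Thus $\P[\tau>t]\le(1-c)^t$, and
$(M,\D)$ is regular.

Now let $\mathrm{id}(y)=y$ and define
\[
\Delta(x)=\int(y-\mu)\,(1-q(y))\,\kappa(x,y)\,\D(dy)
=\frac{\Cov_\D(h_x,\mathrm{id})}{Z(x)}.
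\]
The function $h_x$ is bounded and nondecreasing by (M1). By (M2), the product in
\eqref{eq:cheb} for $f=h_x$ and $g=\mathrm{id}$ is strictly positive on the event
$U<x<U'$, which has positive probability. So $\Delta(x)>0$. Splitting
$\E[\xi_\tau-\mu]$ according to whether $\tau=0$ or $\tau=t+1$ for some $t\ge0$, we
obtain
\[
m(\D)-\mu=\Cov_\D(1-q,\mathrm{id})
+\sum_{t\ge0}\E\bigl[\Delta(\xi_t)\,\I_{\{\tau>t\}}\bigr].
\]
Every term on the right is nonnegative, and the term $t=0$ of the sum is
$\int q\,\Delta\,d\D>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Do no harm follows from Lemma~\ref{lem:chain} and Lemma~\ref{lem:core}(b).

For positive gain, let $\D_s$ be uniform on $[0,s]$, where $0<s\le1$. With respect to
Lebesgue measure on $(0,s)$, the chain for $\D_s$ has initial density $1/s\ge1$ and
transition density
\[
\frac{\varphi(x,y)}{\int_0^s\varphi(x,z)\,dz}
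\ge\frac{\varphi(x,y)}{\int_0^1\varphi(x,z)\,dz}.
\]
Its stopping probabilities do not depend on $s$. Each finite trajectory inside $(0,s)$
therefore has at least as much density under $\D_s$ as under $\D_1$, and so
\[
m(\D_s)\ge\E_{\D_1}\bigl[\xi_\tau\,\I_{\{\xi_0,\dots,\xi_\tau<s\}}\bigr].
\]
As $s\uparrow1$, the right side increases to $m(\D_1)$, which exceeds $1/2$ by
Lemma~\ref{lem:chain}. For $s<1$ close enough to $1$ we thus have
$\mu(\D_s)=s/2<1/2<m(\D_s)$, and Lemma~\ref{lem:core}(c) applies.
\end{proof}

\section{Upward, Confidence-Based, and Continuous General Delegation Models}

We now recover Theorems 1--3 of \citet{berinsky}.

\begin{theorem}[\citealp{berinsky}]\label{thm:three}
Each of the following models satisfies probabilistic do no harm and probabilistic
positive gain with respect to $\mathfrak D^C$.
\begin{enumerate}
\item[(i)] \emph{Upward delegation:} $q\equiv p\in(0,1)$ and
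$\varphi(x,y)=\I_{\{y>x\}}$.
\item[(ii)] \emph{Confidence-based delegation:} $q$ is strictly decreasing and
$\varphi\equiv1$.
\item[(iii)] \emph{Continuous general delegation:} $q\equiv p\in(0,1)$, and $\varphi$ is
positive, continuous, and increasing in its second
coordinate.\footnote{``Increasing'' is meant strictly, as the original proof also
requires. The statement is false for constant $\varphi$. In that case $m=\mu$, so the
gain tends to zero in probability if $\mu\ne1/2$, while for $\mu=1/2$ its expectation is
at most $1-\P[X^D_n>n/2]\to1/2$.}
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (M1) is immediate in each case; in (ii), note that $q(x)>q(1)\ge0$ for $x<1$.
For (M2), let $y<x<z$. In (i), $h_x(y)=0<1-p=h_x(z)$. In (ii), $h_x=1-q$ is strictly
increasing, and in (iii), so is $h_x=(1-p)\varphi(x,\cdot)$. All three models are
therefore monotone, and Theorem~\ref{thm:monotone} applies.
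\end{proof}

The same check covers every model in which $q$ is strictly decreasing and $\varphi$ is
strictly increasing in its second coordinate. Indeed, $y<x<z$ then gives $q(z)<1$ and
$h_x(y)\le(1-q(z))\varphi(x,y)<h_x(z)$. This is the behavior that \citet{berinsky}
observe in their experiments. They remark that their analysis extends to it, but do not
give a full proof.

\section{Discussion}

We close with three comments on what the argument does and does not give.

First, the absence of concentrated power comes out as a by-product. Summing
\eqref{eq:fatou} over $a,b,k,\ell$ shows that the paths from voters $1$ and $2$ are
disjoint with probability tending to one. Hence, for every regular pair $(M,\D)$,
\[
\frac1{n^2}\,\E\Bigl[\sum_{j=1}^n\weight_j(G_n)^2\Bigr]
\le\frac1n+\P[\text{the paths from $1$ and $2$ meet}]\to0,
\]
and the largest weight divided by $n$ tends to zero in probability.

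Second, the limit $m$ is often explicit. Under upward delegation with competencies
uniform on $[0,s]$, each step of the chain halves the expected distance to $s$, and
$\tau$ is an independent geometric time. This gives
\[
m=s-\sum_{t\ge0}(1-p)\,p^t\,\frac{s}{2^{t+1}}=\frac{s}{2-p},
\]
so every $s\in(1-p/2,\,1)$ witnesses positive gain.

Third, Fatou's lemma gives no rate of convergence. The theorems assert none, but the
original proofs yield finer information along the way: with high probability, the largest
weight is at most $n^\delta$ for some $\delta<1$ under upward delegation, and $O(\log n)$
in the other two models. We neither use nor reprove these estimates. It would be
interesting to know which monotone models admit such bounds.

\end{document}
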